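\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cn}{\mathcal N}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}

\title{Oscillatory Loomis-Whitney Without Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the oscillatory Loomis-Whitney inequality of Gilula, O'Neill and Xiao, for all phases and exponents in their theorem. The marginals of the input functions are used as weights in a $TT^*$ argument. A single induction then yields both the on-diagonal and the off-diagonal local estimates, with no mixed norm spaces and no interpolation. The local estimates are summed using only one point of the Newton polyhedron.
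\end{abstract}

\section{Introduction}

This paper concerns the decay, for large real $\lambda$, of the multilinear form
\begin{equation*}
\Lambda_d(f_1,\dots,f_d)=\int_{\R^d}e^{i\lambda S(x)}\psi(x)\prod_{j=1}^d f_j(\hat x_j)\,dx.
\end{equation*}
Here $\hat x_j\in\R^{d-1}$ is $x$ with its $j$th coordinate deleted, the phase $S$ is real analytic near the origin, and $\psi$ is a smooth cutoff.

For $d=2$ and $\partial_1\partial_2S\ne0$, H\"ormander \cite{Ho} obtained the rate $|\lambda|^{-1/2}$ on $L^2\times L^2$. In higher dimensions, Christ-Li-Tao-Thiele \cite{CLTT} established power decay for forms of this type, without identifying the best power. The Newton polyhedron was known to govern the rate for scalar integrals, by Varchenko \cite{Va}, and for forms acting on functions of one variable, by Phong-Stein-Sturm \cite{PSS} and Gilula-Gressman-Xiao \cite{GGX}. Gilula-O'Neill-Xiao \cite{GOX} proved the corresponding result for $\Lambda_d$, and our purpose is to give a simpler proof of it.

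Given exponents $p_1,\dots,p_d\in[1,\infty]$, define $w\in\R^d$ by
\begin{equation*}
w_j=1-\sum_{i\ne j}p_i^{-1}=1-P+p_j^{-1},\qquad P=\sum_{i=1}^dp_i^{-1},
\end{equation*}
and put $p(d)=(d-1)/(1-2^{1-d})$. The Newton polyhedron $\cn(S)$ and the meaning of nondegeneracy are recalled in Section \ref{sec: background}.

\begin{theorem}[Oscillatory Loomis-Whitney, {\cite[Theorem 1.1]{GOX}}]\label{thm: main}
Suppose that $d\ge3$, that $S$ is real analytic and nondegenerate, and that the smooth function $\psi$ has support sufficiently close to the origin. Assume one of the following:
\begin{itemize}
\item[(i)] (Off-diagonal) $p_1\ge2^{d-1}$, and $p_j\ge2^{d+1-j}$ for $2\le j\le d$;
\item[(ii)] (On-diagonal) $p_j\ge p(d)$ for $1\le j\le d$.
\end{itemize}
Define $\delta>0$ by $\delta w\in\partial\cn(S)$. Then, uniformly in $\lambda\ne0$ and $f_j\in L^{p_j}(\R^{d-1})$,
\begin{equation*}
|\Lambda_d(f_1,\dots,f_d)|\lesssim\prod_{j=1}^d\|f_j\|_{p_j}
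\begin{cases}
|\lambda|^{-1/\delta}\log^d(2+|\lambda|)&\text{if }\delta\ge2^{d-1},\\
|\lambda|^{-1/2^{d-1}}&\text{if }\delta<2^{d-1}.
\end{cases}
\end{equation*}
\end{theorem}

For $\delta>2^{d-1}$, a smaller power of the logarithm is also obtained in \cite{GOX}; we recover it in Remark \ref{rem: log}. We refer to \cite{GOX} for sharpness and for the application to sublevel sets.

We keep three ingredients of the original proof. These are the decomposition into dyadic boxes, the $TT^*$ induction on dimension (a device also found in \cite{CCW,CLTT}), and the use of the Hardy-Littlewood-Sobolev inequality in that induction. The simplifications are as follows.

The main one is in the local estimate. In \cite{GOX} the $TT^*$ step places $f_d$ in $L^2$, which is the wrong space for (ii). It therefore produces an asymmetric estimate in mixed norms, and in each dimension the on-diagonal bound is recovered by interpolating $d(d-1)$ permuted estimates in mixed norm spaces. The case $d=3$ and the off-diagonal bound have their own proofs. We instead factor out of each $f_j$, $j<d$, a power of the marginal $m_j=\int|f_j|^{p_j}dx_d$. These marginals are familiar from the usual inductive proof of the Loomis-Whitney inequality. Part of each factor becomes a weight in $TT^*$, and the rest is controlled by Loomis-Whitney in one dimension less. This leaves $f_d$ in $L^{p_d}$, and the induction hypothesis returns norms with respect to \emph{probability} measures, whose exponents may be raised at no cost. One computation then proves both cases in all dimensions $d\ge3$.

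Second, the lower bound for $\partial_1\cdots\partial_dS$ on dyadic boxes is proved here by a short compactness argument. For this bound \cite{GOX} refers to the arguments of \cite{Gi,GGX}, which have the advantage of being quantitative. Third, the theorem needs no linear optimization: using only the point $\delta w$ of $\cn(S)$ reduces the sum over boxes to a series in one index.

Section \ref{sec: background} contains the definitions, the growth estimates, and the two classical inequalities that we quote. The local estimate is stated in Section \ref{sec: two}, where it is proved for $d=2$, and the inductive step is in Section \ref{sec: higher}. Section \ref{sec: sum} completes the proof. No result of \cite{GOX} is assumed.

\subsection{Notation and conventions}
\begin{itemize}
\item We write $\N=\{0,1,2,\dots\}$, $I=[1,4]$, $D_d=\partial_1\cdots\partial_d$ and $\sigma=2^{1-d}$.
\item For vectors, $\ve x=(\ve_1x_1,\dots,\ve_dx_d)$ and $\ve^\alpha=\ve_1^{\alpha_1}\cdots\ve_d^{\alpha_d}$.
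\item The $C^n$ norm of a function is the largest of the sup norms of its partial derivatives of order at most $n$.
\item Implicit constants never depend on the $f_j$, on the frequency ($\lambda$ or $\mu$), or on the scale $\ve$.
\end{itemize}

\section{Background}\label{sec: background}

\subsection{Nondegeneracy and the Newton polyhedron}

Expand $S(x)=\sum c_\alpha x^\alpha$ at the origin. Terms not involving $x_j$ can be removed by multiplying $f_j$ by a unimodular function. As in \cite{GOX}, we discard all such terms first, so that the nonempty set $E=\{\alpha:c_\alpha\ne0\}$ lies in $[1,\infty)^d$. The Newton polyhedron $\cn(S)$ is the convex hull of $E+[0,\infty)^d$. The phase is \emph{nondegenerate} if, for every compact face $F$ of $\cn(S)$, the polynomial $S_F(x)=\sum_{\alpha\in F\cap E}c_\alpha x^\alpha$ satisfies $D_dS_F\ne0$ everywhere on $(\R\setminus\{0\})^d$.

\subsection{Growth Estimates}

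Let $A$ be the set of minimal elements of $E$ in the coordinatewise order. It is finite, as is the set of minimal elements of any subset of $\N^d$ (Dickson's lemma), and $\cn(S)=\operatorname{conv}(A)+[0,\infty)^d$. Hence, for $\ve\in(0,1)^d$,
\begin{equation}\label{eq: M}
M(\ve):=\max_{\alpha\in A}\ve^\alpha=\max_{\alpha\in\cn(S)}\ve^\alpha .
\end{equation}
We consider the rescaled phases $S_\ve(x)=S(\ve x)/M(\ve)$ on the fixed cube $I^d$.

\begin{lemma}\label{lem: growth}
If $S$ is nondegenerate, there are $\rho\in(0,1)$ and $B\ge1$ such that
\begin{equation*}
\|S_\ve\|_{C^{d+2}(I^d)}\le B\quad\text{and}\quad\min_{I^d}|D_dS_\ve|\ge B^{-1}\qquad\text{for all }\ve\in(0,\rho)^d.
\end{equation*}
\end{lemma}

As in \cite[Section 3]{GGX}, the idea is to compare $S_\ve$ with a bounded dilate of some $S_F$. We do so in the limit, in the way that limits of torus orbits are matched with faces in toric geometry \cite{Fu}.

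\begin{proof}
Assigning each element of $E$ to one element of $A$ below it, we write $S=\sum_{\alpha\in A}x^\alpha h_\alpha$, with $h_\alpha$ analytic and $h_\alpha(0)=c_\alpha$. Then
\begin{equation}\label{eq: rescaled}
S_\ve(x)=\sum_{\alpha\in A}\frac{\ve^\alpha}{M(\ve)}\,x^\alpha h_\alpha(\ve x).
\end{equation}
The fractions are at most $1$, and $h_\alpha(\ve x)\to c_\alpha$ in $C^{d+2}(I^d)$ as $\ve\to0$. This gives the upper bound.

If the lower bound fails, then $\min_{I^d}|D_dS_\ve|\to0$ along some sequence $\ve\to0$. Define affine functions $\ell_\ve$ on $\R^d$ by $e^{-\ell_\ve(\alpha)}=\ve^\alpha/M(\ve)$. Their minimum over $A$ is $0$, and their slopes $\partial_j\ell_\ve=\log(1/\ve_j)$ tend to $+\infty$. After passing to a subsequence, $\ell_\ve$ has finite limits on a nonempty set $A_0\subset A$ and tends to $+\infty$ on $A\setminus A_0$.

Let $\Pi$ be the orthogonal projection onto the affine hull of $A_0$. Each $\Pi\alpha$ is an affine combination of points of $A_0$, so $\ell_\ve\circ\Pi$ converges to an affine function $\ell$. Thus, far enough along the sequence, $\ell_\ve-\ell_\ve\circ\Pi$ vanishes on $A_0$, is positive on $A\setminus A_0$, and has all slopes positive. It is therefore nonnegative on $\cn(S)$, and its zero set there is a compact face $F$ with $F\cap E=A_0$. Write $e^{-\ell(\alpha)}=\kappa z^\alpha$, with $\kappa>0$ and $z\in(0,\infty)^d$. By \eqref{eq: rescaled},
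\begin{equation*}
S_\ve(x)\to\sum_{\alpha\in A_0}\kappa z^\alpha c_\alpha x^\alpha=\kappa S_F(zx)\qquad\text{in }C^{d+2}(I^d).
\end{equation*}
Hence $D_dS_F(zx)=0$ for some $x\in I^d$, contradicting nondegeneracy.
\end{proof}

\subsection{Two classical inequalities}

The Loomis-Whitney inequality \cite{LW}, in its functional form (see \cite{Fi}), says that for $n\ge2$ and measurable $m_j\ge0$ on $\R^{n-1}$,
\begin{equation}\label{eq: LW}
\int_{\R^n}\prod_{j=1}^nm_j(\hat y_j)^{1/(n-1)}\,dy\le\prod_{j=1}^n\|m_j\|_1^{1/(n-1)}.
\end{equation}
The Hardy-Littlewood-Sobolev inequality on the line \cite[Theorem 4.3]{LL} says that for $0<\sigma<1/2$ and measurable $u\ge0$,
\begin{equation}\label{eq: HLS}
\iint\frac{u(s)u(t)}{|s-t|^{2\sigma}}\,ds\,dt\le C_\sigma\|u\|_{1/(1-\sigma)}^2.
\end{equation}

\section{Local Estimates: Setup and the Case \texorpdfstring{$d=2$}{d=2}}\label{sec: two}

Let $\Phi$ be smooth and real on $I^d$, and let $a$ be smooth on $\R^d$ and supported in $I^d$. For $B\ge1$, call $(\Phi,a)$ \emph{$B$-admissible} if
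\begin{equation*}
\|\Phi\|_{C^{d+2}(I^d)}\le B,\qquad\|a\|_{C^2}\le B,\qquad\min_{I^d}|D_d\Phi|\ge B^{-1}.
\end{equation*}
Note that hypotheses (i) and (ii) make sense for $d=2$, where both read $p_1,p_2\ge2$.

\begin{theorem}\label{thm: local}
Let $d\ge2$, let $(\Phi,a)$ be $B$-admissible, and assume (i) or (ii). For every $\mu\in\R$, the integral
\begin{equation*}
\Gamma=\int_{I^d}e^{i\mu\Phi(x)}a(x)\prod_{j=1}^df_j(\hat x_j)\,dx
\end{equation*}
satisfies $|\Gamma|\le C(1+|\mu|)^{-\sigma}\prod_{j=1}^d\|f_j\|_{L^{p_j}(I^{d-1})}$, where $C$ depends only on $d$ and $B$.
\end{theorem}

We begin with two observations valid in every dimension. First, as $I$ is bounded, we may assume that equality holds throughout (i) or throughout (ii). Then
\begin{equation}\label{eq: trivial}
\int_{I^d}\prod_{j=1}^d|f_j(\hat x_j)|\,dx\lesssim\prod_{j=1}^d\|f_j\|_{p_j}.
\end{equation}
This is H\"older's inequality in case (i), where $P=1$, and follows from \eqref{eq: LW} in case (ii), where $p_j\ge d-1$. So it remains to prove $|\Gamma|\lesssim|\mu|^{-\sigma}$ when $|\mu|\ge1$ and $\|f_j\|_{p_j}=1$ for all $j$. By \eqref{eq: trivial} and density we may take the $f_j$ to be step functions, which justifies all uses of Fubini's theorem below.

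Second, admissibility survives differencing in the last variable. Write $x=(y,t)\in I^{d-1}\times I$ and $K=e^{i\mu\Phi}a$. For $s,t\in I$,
\begin{equation}\label{eq: difference}
K(y,s)\overline{K(y,t)}=e^{i\mu(s-t)\Phi_{s,t}(y)}a_{s,t}(y),
\end{equation}
where
\begin{equation*}
\Phi_{s,t}(y)=\int_0^1\partial_d\Phi(y,t+\tau(s-t))\,d\tau,\qquad a_{s,t}(y)=a(y,s)\overline{a(y,t)}.
\end{equation*}
Now $D_{d-1}\Phi_{s,t}$ is an average of values of $D_d\Phi$, which has constant sign on $I^d$. It follows that $(\Phi_{s,t},a_{s,t})$ is $4B^2$-admissible in dimension $d-1$.

\begin{proof}[Proof of Theorem \ref{thm: local} for $d=2$]
This is H\"ormander's argument \cite{Ho}. Two integrations by parts show that the integral of \eqref{eq: difference} in $y$ is $O((1+|\mu||s-t|)^{-2})$. By the Cauchy-Schwarz inequality,
\begin{equation*}
|\Gamma|^2\le\int_I\Big|\int_IK(y,t)f_1(t)\,dt\Big|^2dy
\lesssim\iint\frac{|f_1(s)f_1(t)|}{(1+|\mu||s-t|)^2}\,ds\,dt\lesssim|\mu|^{-1},
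\end{equation*}
where the last step uses $2|f_1(s)f_1(t)|\le|f_1(s)|^2+|f_1(t)|^2$.
\end{proof}

\section{Local Estimates in Higher Dimensions}\label{sec: higher}

\begin{proof}[Proof of Theorem \ref{thm: local} for $d\ge3$]
Assume the theorem in dimension $d-1$, where the decay exponent is $2\sigma$. In this proof $j$ runs over $1,\dots,d-1$.

\medskip\noindent\textbf{Step 1: Exponents.}
Let $r_1,\dots,r_{d-1}$ be the smallest exponents allowed in dimension $d-1$ by the hypothesis, (i) or (ii), under consideration. Put $\theta=\frac12-\frac1{p_d}\ge0$ and $q_j=(1-\sigma)p_j$. All we need to know about the exponents is that
\begin{equation}\label{eq: exponents}
\frac1{p_j}=\frac1{2r_j}+\frac{\theta}{d-2},\qquad r_j\le q_j,\qquad\sum_j\frac1{q_j}\le1.
\end{equation}
In case (i) this holds because $\theta=0$, $p_j=2r_j$ and $\sum_jr_j^{-1}=1$. In case (ii),
\begin{equation*}
p_j=p_d=\frac{d-1}{1-\sigma},\qquad r_j=\frac{d-2}{1-2\sigma},\qquad q_j=d-1.
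\end{equation*}
The first relation then reduces to $1-\sigma=\frac12(1-2\sigma)+\frac12$, the second reduces to $d-1\le2^{d-2}$, and the third is an equality.

\medskip\noindent\textbf{Step 2: Factoring out the marginals.}
For $z\in I^{d-2}$, define $m_j$ and $g_j$ by
\begin{equation*}
m_j(z)=\int_I|f_j(z,t)|^{p_j}\,dt,\qquad f_j(z,t)=m_j(z)^{1/p_j}g_j(z,t),
\end{equation*}
with $g_j=0$ where $m_j=0$. Then $m_j(z)\,dz$ is a probability measure, and $\|g_j(z,\cdot)\|_{p_j}\le1$ for every $z$. Let
\begin{equation*}
T(y)=\int_IK(y,t)\prod_jg_j(\hat y_j,t)\,dt.
\end{equation*}
With $m_j$ evaluated at $\hat y_j$, the first relation in \eqref{eq: exponents} gives
\begin{equation*}
\Gamma=\int_{I^{d-1}}f_d\cdot\Big(T\prod_jm_j^{1/(2r_j)}\Big)\cdot\Big(\prod_jm_j^{1/(d-2)}\Big)^{\theta}\,dy.
\end{equation*}
Apply H\"older's inequality with $\frac1{p_d}+\frac12+\theta=1$. The first factor contributes $\|f_d\|_{p_d}=1$. The third, which is absent if $\theta=0$, contributes at most $1$ by \eqref{eq: LW} with $n=d-1$. Therefore
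\begin{equation}\label{eq: weighted}
|\Gamma|^2\le\int_{I^{d-1}}|T(y)|^2\prod_jm_j(\hat y_j)^{1/r_j}\,dy.
\end{equation}

\medskip\noindent\textbf{Step 3: The induction hypothesis.}
Put $G_j^{s,t}(z)=g_j(z,s)\overline{g_j(z,t)}$. By \eqref{eq: difference}, the right side of \eqref{eq: weighted} equals
\begin{equation*}
\iint_{I^2}\bigg[\int_{I^{d-1}}e^{i\mu(s-t)\Phi_{s,t}(y)}a_{s,t}(y)\prod_j\big(m_j^{1/r_j}G_j^{s,t}\big)(\hat y_j)\,dy\bigg]ds\,dt.
\end{equation*}
The theorem in dimension $d-1$ applies to the bracket, and yields
\begin{equation*}
|\Gamma|^2\lesssim|\mu|^{-2\sigma}\iint_{I^2}\prod_j\|G_j^{s,t}\|_{L^{r_j}(m_jdz)}\,\frac{ds\,dt}{|s-t|^{2\sigma}}.
\end{equation*}
Since $m_j\,dz$ is a probability measure and $r_j\le q_j$, we may replace $r_j$ by $q_j$. Since $\sum_jq_j^{-1}\le1$, H\"older's inequality for the finite measure $|s-t|^{-2\sigma}ds\,dt$ on $I^2$ then gives
\begin{equation*}
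|\Gamma|^2\lesssim|\mu|^{-2\sigma}\prod_j\bigg(\int_{I^{d-2}}m_j(z)\iint_{I^2}\frac{|g_j(z,s)|^{q_j}|g_j(z,t)|^{q_j}}{|s-t|^{2\sigma}}\,ds\,dt\,dz\bigg)^{1/q_j}.
\end{equation*}
By the choice of $q_j$, the function $u=|g_j(z,\cdot)|^{q_j}$ satisfies $\|u\|_{1/(1-\sigma)}\le1$. So \eqref{eq: HLS} bounds the inner double integral uniformly in $z$, and $|\Gamma|^2\lesssim|\mu|^{-2\sigma}$.
\end{proof}

\section{Summation and Proof of Main Theorem}\label{sec: sum}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Normalize $\|f_j\|_{p_j}=1$, and note that either hypothesis gives $w_j\ge\sigma>0$ for all $j$. Coordinate reflections preserve $\cn(S)$ and nondegeneracy, so it is enough to bound the part $\Lambda^+$ of the integral over $(0,\infty)^d$. Let $\psi$ be supported in $(-\rho,\rho)^d$, with $\rho$ as in Lemma \ref{lem: growth}.

Choose a smooth $\eta\ge0$, supported in $I$, with $\sum_{n\in\Z}\eta(2^nt)=1$ for $t>0$. Decompose $\Lambda^+$ using the cutoffs $\prod_j\eta(x_j/\ve_j)$, where $\ve=(2^{-k_1},\dots,2^{-k_d})$. Only $\ve\in(0,\rho)^d$ contribute, so in particular $k\in\N^d$. After the substitution $x\mapsto\ve x$, the piece at scale $\ve$ is
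\begin{equation*}
\ve_1\cdots\ve_d\int_{I^d}e^{i\lambda M(\ve)S_\ve(x)}a_\ve(x)\prod_{j=1}^df_j(\hat\ve_j\hat x_j)\,dx,
\qquad a_\ve(x)=\psi(\ve x)\prod_{j=1}^d\eta(x_j).
\end{equation*}
By Lemma \ref{lem: growth}, the pairs $(S_\ve,a_\ve)$ are admissible with a constant independent of $\ve$. The rescaled $f_j$ has $L^{p_j}$ norm $\prod_{i\ne j}\ve_i^{-1/p_j}$, and the product of these norms with $\ve_1\cdots\ve_d$ is $\ve^w$. Thus the decomposition converges absolutely by \eqref{eq: trivial}, and Theorem \ref{thm: local} gives
\begin{equation}\label{eq: sum}
|\Lambda^+|\lesssim\sum_{k}\ve^w\big(1+|\lambda|M(\ve)\big)^{-\sigma}.
\end{equation}
This is $O(1)$, which settles the case $|\lambda|\le2$.

Now let $N=\log_2|\lambda|>1$. Since $\delta w\in\cn(S)$, we have $M(\ve)\ge\ve^{\delta w}$ by \eqref{eq: M}. For $n\in\N$, there are $O((1+n)^{d-1})$ points $k\in\N^d$ with $n\le\delta w\cdot k<n+1$, and for these $\ve^w\le2^{-n/\delta}$ and $M(\ve)\ge2^{-n-1}$. Hence
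\begin{equation*}
|\Lambda^+|\lesssim|\lambda|^{-\sigma}\sum_{0\le n\le N}(1+n)^{d-1}2^{n(\sigma-1/\delta)}+\sum_{n>N}(1+n)^{d-1}2^{-n/\delta}.
\end{equation*}
The first term is bounded by a constant times
\begin{equation*}
\begin{cases}
|\lambda|^{-1/\delta}N^{d-1}&\text{if }\delta>1/\sigma,\\
|\lambda|^{-1/\delta}N^{d}&\text{if }\delta=1/\sigma,\\
|\lambda|^{-\sigma}&\text{if }\delta<1/\sigma.
\end{cases}
\end{equation*}
The second is $O(|\lambda|^{-1/\delta}N^{d-1})$, so it obeys the same bound in each case. As $1/\sigma=2^{d-1}$, the theorem follows.
\end{proof}

We close with two supplements, neither of which is needed for Theorem \ref{thm: main}.

\begin{remark}\label{rem: log}
Suppose that $\delta>2^{d-1}$ and that the smallest face of $\cn(S)$ containing $\delta w$ has dimension $m$. Then the power of the logarithm can be lowered to $d-1-m$, as in \cite[Section 5]{GOX}. The following is a discrete form of the argument in \cite[Section 5]{GGX}.

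The point $\delta w$ lies in the relative interior of that face, so it is the barycenter of affinely independent points $\alpha^0,\dots,\alpha^m$ of the face. They are linearly independent, because a supporting hyperplane of $\cn(S)\subset[1,\infty)^d$ has a nonnegative normal and so misses the origin. Put $u_i=k\cdot\alpha^i-N$, let $\bar u$ be the mean of the $u_i$, and let $v=\max(0,-u_0,\dots,-u_m)$. By \eqref{eq: M}, $1+|\lambda|M(\ve)\ge2^v$, so the $k$th term of \eqref{eq: sum} is at most $|\lambda|^{-1/\delta}2^{-\bar u/\delta-\sigma v}$. Since $v$ and all the $u_i+v$ are nonnegative,
\begin{equation*}
\bar u/\delta+\sigma v=(\bar u+v)/\delta+(\sigma-1/\delta)v\ge c|u|
\end{equation*}
for a constant $c>0$. For $n\in\Z^{m+1}$, the number of $k\in\N^d$ with $u\in n+[0,1)^{m+1}$ is $O((N+|n|)^{d-1-m})$. Indeed, each $k_j\le k\cdot\alpha^0\le N+|n|+1$, and by linear independence a suitable set of $d-1-m$ coordinates of $k$ determines the others up to $O(1)$. Summing over $n$ gives $|\Lambda^+|\lesssim|\lambda|^{-1/\delta}N^{d-1-m}$.
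\end{remark}

\begin{remark}
In this section the exponents entered only through Theorem \ref{thm: local}, the bound \eqref{eq: trivial}, and the positivity of the $w_j$. All three persist when the indices are permuted and, by the multilinear Riesz-Thorin theorem, under convex combinations of the tuples $(p_1^{-1},\dots,p_d^{-1})$. So Theorem \ref{thm: main} holds whenever this tuple lies in the convex hull of those allowed by (ii), by (i), and by the permutations of (i). This includes the example at the end of \cite{GOX}.
\end{remark}

\end{document}
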